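# Plane partitions and a symmetry of order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short evaluation of Andrews' determinant $\det\big(\delta_{ij}+\binom{x+i+j}{i}\big)_{0\le i,j\le n-1}$. When $x$ is a negative integer, the binomial matrix represents a substitution of order three, up to sign. Counting eigenvalues of this substitution gives every zero of the determinant with its multiplicity. A triangular change of basis then yields the determinant of Mills, Robbins and Rumsey, and four symmetry classes of boxed plane partitions follow. Direct arguments are included for the transposed-complementary class, and for the self-complementary class when two sides of the box are equal.

## 1. Introduction

Plane partitions in an $a\times b\times c$ box may be viewed as lozenge tilings of the equiangular hexagon $H(a,b,c)$ with sides $a,b,c,a,b,c$. Stanley's ten symmetry classes [16] then consist of the tilings fixed by groups of symmetries of the hexagon. A tiling is called

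1. *symmetric* if it is fixed by the reflection in a line through two opposite vertices,
2. *cyclically symmetric* if it is fixed by the rotation through $120^\circ$,
3. *self-complementary* if it is fixed by the rotation through $180^\circ$,
4. *transposed-complementary* if it is fixed by the reflection in a line through the midpoints of two opposite sides.

Ciucu and Krattenthaler [7] gave simplified proofs for five of the classes and for part of a sixth. Their main results are evaluations of the determinants

$$Z_n(x)=\det\left(\delta_{ij}+\binom{x+i+j}{i}\right)_{0\le i,j\le n-1},\tag{1.1}$$

$$T_n(x)=\det\left(\binom{x+i+j}{2j-i}\right)_{0\le i,j\le n-1}.\tag{1.2}$$

In this paper we prove both evaluations, and all the enumerations of [7], by a more elementary route.

The determinant (1.1) counts cyclically symmetric tilings. Andrews [2] evaluated it by finding its LU-factorization. Andrews and Stanton [4] split it into two smaller determinants, following Mills, Robbins and Rumsey [12], and evaluated these separately. In [7] the splitting comes from a factorization theorem for perfect matchings, and the factors are special cases of a two-parameter determinant, which is computed by condensation [1]. Rosengren [15] obtained (1.1) from the theory of orthogonal polynomials.

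Our proof, which is all of Section 2, works with (1.1) itself. It consists of a rank count and a comparison of leading terms. It needs no auxiliary determinant family, no recurrence, and no summation beyond Vandermonde's convolution. The framework is Krattenthaler's "identification of factors" [10], in which one usually has to guess kernel vectors and verify them by hypergeometric identities. Here their existence follows from a dimension count. The closest earlier idea is that of Bacher and Chapman [5]. They recognized the Pascal matrix of prime power size, reduced modulo that prime, as a symmetric power of a $2\times2$ matrix with cube $-I$, and used this to study characteristic polynomials modulo primes. The use of this symmetry to evaluate (1.1) appears to be new.

The determinant (1.2), first evaluated in [12], counts cyclically symmetric transposed-complementary tilings. We deduce it from (1.1) in Section 4. The same computation gives the cyclically symmetric self-complementary class (Kuperberg [11]) and the totally symmetric self-complementary class (Andrews [3]) in Section 5.

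The last two sections are independent of these determinants. They treat the transposed-complementary class (Proctor [14]) and the self-complementary class (Stanley [16]), the latter, as in [7], for boxes with two equal sides.

For the enumerations we quote three standard tools, each stated where it is used: the Gessel–Viennot theorem, Okada's formula for a sum of minors, and the number of tilings of a dented trapezoid. The evaluations of (1.1) and (1.2) use none of them.

## 2. A determinant with a symmetry of order three

Write $(a)_k=a(a+1)\cdots(a+k-1)$. Set $\Delta_0(x)=2$ and, for $j\ge1$,

$$\Delta_{2j-1}(x)=\frac{(x+2j)_{j-1}\,(\frac x2+2j+\frac12)_j}{(j)_j\,(\frac x2+j+\frac12)_{j-1}},\qquad
\Delta_{2j}(x)=\frac{(x+2j+2)_j\,(\frac x2+2j+\frac32)_{j-1}}{(j)_j\,(\frac x2+j+\frac32)_{j-1}}.$$

**Theorem 2.1** (Andrews [2]). *For all $n\ge1$ we have, identically in $x$,*

$$Z_n(x)=\prod_{k=0}^{n-1}\Delta_k(x).\tag{2.1}$$

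Let $[z^i]f$ denote the coefficient of $z^i$ in $f$. Define a linear map from polynomials to power series by

$$\rho f(z)=(1+z)^{-x-1}f\!\left(\frac{-1}{1+z}\right).$$

Let $B$ be the $n\times n$ matrix with entries

$$B_{ij}=[z^i]\,\rho z^j=(-1)^{i+j}\binom{x+i+j}{i}.$$

The signs can be removed by conjugation, so $Z_n(x)=\det(I+B)$.

For an integer $N\ge1$ put $c=2\lceil N/3\rceil$ and $d=N+1-c$. Thus $d$ is the number of multiples of $3$ in $[N,2N]$. With $u_+=\max(u,0)$, define

$$\mu_n(N)=\begin{cases}\big(\min(n,\,N+1)-c\big)_+,& N\text{ odd},\\[2pt] \big(\min(n,\,N+1-n)-d\big)_+,& N\text{ even}.\end{cases}$$

**Lemma 2.2.** *The polynomial $Z_n(x)$ is divisible by $(x+N+1)^{\mu_n(N)}$.*

*Proof.* It suffices to show that $I+B$ has nullity at least $\mu_n(N)$ at $x=-N-1$. For this value of $x$, the map $\rho$ acts on the space $V$ of polynomials of degree at most $N$.

Let $\omega$ be a primitive cube root of unity. Since $-1-\omega(1+z)=-\omega(z-\omega)$, and likewise for $\bar\omega$, the basis

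$$(z-\omega)^k(z-\bar\omega)^{N-k},\qquad 0\le k\le N,$$

of $V$ consists of eigenvectors of $\rho$, with eigenvalues $(-1)^N\omega^{2(N+k)}$. Exactly $d$ of these equal $(-1)^N$. Hence, on $V$, the map $1+\rho$ has rank $c$ if $N$ is odd, and $1+\rho+\rho^2$ has rank $d$ if $N$ is even.

Column $j$ of $I+B$ lists the first $n$ coefficients of $(1+\rho)z^j$. If $N$ is odd, the columns with $j\le N$ therefore span a space of dimension at most $c$. There are $\min(n,N+1)$ such columns.

If $N$ is even, we may assume $n\le N$, since otherwise $\mu_n(N)=0$. Note that

$$\rho^2z^j=(-1)^jz^{N-j}(1+z)^j$$

is divisible by $z^n$ when $j\le N-n$. For these $j$, column $j$ also lists the first $n$ coefficients of $(1+\rho+\rho^2)z^j$. These $\min(n,N+1-n)$ columns thus span a space of dimension at most $d$. $\square$

**Lemma 2.3.** *The leading term of $Z_n(x)$ is*

$$2^{\,n\bmod 2}\prod_{k=0}^{n-1}\frac{\lfloor k/2\rfloor!}{k!}\cdot x^{\lfloor n^2/4\rfloor}.\tag{2.2}$$

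*Proof.* Expand (1.1) as the sum of the principal minors of the binomial matrix. By $\binom{x+i+j}{i}=\sum_k\binom{x+i}{i-k}\binom jk$ and the Cauchy–Binet formula,

$$Z_n(x)=\sum_{S,U}\det\left(\binom{x+i}{i-k}\right)_{i\in S,\,k\in U}\det\left(\binom jk\right)_{j\in S,\,k\in U}.$$

Here $S$ and $U$ run over subsets of $\{0,\dots,n-1\}$ of a common size $s$. Write $\Sigma S$ for the sum of the elements of $S$. A term has degree at most $\Sigma S-\Sigma U\le s(n-s)$, and the second inequality is strict unless $S$ consists of the last $s$ indices and $U$ of the first $s$.

In that case the second determinant is a normalized Vandermonde determinant, equal to $1$. The coefficient of $x^{s(n-s)}$ in the first is

$$\det\left(\frac{k!}{i!}\binom ik\right)_{i\in S,\,k\in U}=\frac{\prod_{k<s}k!\,\prod_{k<n-s}k!}{\prod_{k<n}k!}.$$

The exponent $s(n-s)$ is largest for $s\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, which gives (2.2). $\square$

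*Proof of Theorem 2.1.* As $x\to\infty$ we have

$$\Delta_k(x)\sim 2^{(-1)^k}\,\frac{\lfloor k/2\rfloor!}{k!}\,x^{\lceil k/2\rceil},$$

so the product in (2.1) is asymptotic to (2.2). Its zeros and poles lie among the points $x=-N-1$ with $N\ge1$. We show that its order at such a point is $\mu_n(N)$. The product is then a polynomial which divides $Z_n$, by Lemma 2.2, and has the same leading term, by Lemma 2.3. This will prove the theorem.

Let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise. Reading off the three shifted factorials that involve $x$, we find that the order of $\Delta_k$ at $-N-1$ is

$$\chi\big(k\le N\le3\lfloor k/2\rfloor\big)+\chi(N\text{ even})\Big(\chi\big(2k<N<6\lceil k/2\rceil\big)-\chi(k\le N<2k)\Big).\tag{2.3}$$

(For $N=k$ even, the first and last terms cancel.) The first term is $\chi(c\le k\le N)$. For odd $N$, summing it over $k<n$ gives $\mu_n(N)$.

For $N=2m$ we have $d=2\lfloor m/3\rfloor+1\le m$ and $c=2m+1-d$. Then (2.3) equals

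$$\chi(c\le k\le 2m)+\chi(d\le k<m)-\chi(m<k\le 2m)=\chi(d\le k<m)-\chi(m<k\le 2m-d).$$

The sum over $k<n$ is $(n-d)_+$ if $n\le m$, and $(2m+1-n-d)_+$ if $n>m$. This is again $\mu_n(N)$. $\square$

For example, the nonzero values of $\mu_4$ are $\mu_4(3)=2$ and $\mu_4(8)=\mu_4(10)=1$, and $Z_4(x)=(x+4)^2(x+9)(x+11)/12$.

## 3. Cyclically symmetric plane partitions

Let $x\ge0$ be an integer. Represent points of the plane by triples $(p,q,r)$ with $p+q+r=x$, the lattice lines being those on which one coordinate is a fixed integer. The hexagon $-n\le p,q,r\le n+x$ has sides of lengths $n$ and $n+x$, alternately. Deleting the central triangle $p,q,r>0$ leaves a region $H_{n,x}$, and $H_{n,0}=H(n,n,n)$. Let $CS(n,x)$ be the number of cyclically symmetric tilings of $H_{n,x}$.

We use the usual encoding of tilings by paths, in the following coordinates. The *cell* $(s,t)$ is the lozenge position

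$$-s-1\le p\le -s,\qquad t\le q\le t+1.$$

Of its two unit triangles, the one with sides on $p=-s-1$ and $q=t$ is its *entrance*, and the other is its *exit*. A lozenge that is not a cell joins the exit of some $(s,t)$ to the entrance of $(s-1,t)$ or $(s,t+1)$. We regard it as a *step* from the first cell to the second. The steps of a tiling form non-intersecting paths, and the cells they do not visit are the remaining tiles.

The Gessel–Viennot theorem ([9], [17, Theorem 1.2]) says the following. Suppose that non-intersecting paths can join $u_1,\dots,u_m$ to $v_1,\dots,v_m$ only in this order. Then the number of such families is the determinant whose $(i,j)$ entry counts the paths from $u_i$ to $v_j$. The hypothesis always holds below, because the starting and ending cells are arranged in the same order along two sides of a planar region.

**Theorem 3.1.** $\displaystyle CS(n,x)=\prod_{k=0}^{n-1}\Delta_k(x)$.

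*Proof.* We show that $CS(n,x)=Z_n(x)$, by the argument of [18, Lemma 2.4] and [7, Lemma 3.1].

The rotation permutes the coordinates cyclically. A fundamental domain is the parallelogram $p\le0\le q$, made of the cells $(s,t)$ with $0\le s<n$ and $0\le t<n+x$. The rotation identifies the edge of the cell $(0,x+i)$ on $p=0$ with the edge of the cell $(i,0)$ on $q=0$, for $0\le i<n$.

An invariant tiling therefore amounts to a set $S\subseteq\{0,\dots,n-1\}$, recording which of these edges are crossed by tiles, together with non-intersecting paths from the cells $(i,0)$, $i\in S$, to the cells $(0,x+j)$, $j\in S$. There are $\binom{x+i+j}{i}$ paths from $(i,0)$ to $(0,x+j)$. So $CS(n,x)$ is the sum of the principal minors of the binomial matrix, which is $Z_n(x)$. $\square$

**Remark 3.2.** Theorem 3.2 of [7] gives $CS(n,2x+1)$ as a product whose form depends on the parity of $n$. That product is $2$ for $n=1$, and the quotient of its values for $k+1$ and $k$ cancels down to $\Delta_k(2x+1)$. It thus agrees with Theorem 3.1.

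## 4. Cyclically symmetric transposed-complementary plane partitions

Put $w=z(1+z)$ and

$$W_n(x)=\det\left([z^{2i+1}]\,(1+2z)(1+z)^{i+(x+1)/2}\,w^j\right)_{0\le i,j\le n-1}.$$

Empty determinants are $1$. The following splitting is essentially that of Mills, Robbins and Rumsey [12]; see also [4].

**Lemma 4.1.** $Z_n(x)=2^{\lceil n/2\rceil}\,T_{\lceil n/2\rceil}(x/2)\,W_{\lfloor n/2\rfloor}(x)$.

*Proof.* Define polynomials $f_l$ and linear functionals $\lambda_k$ by

$$f_{2j}=w^j,\qquad f_{2j+1}=(z+\tfrac12)w^j,\qquad \lambda_k(f)=[z^k]\,(1+z)^{(k+x)/2}f(z).$$

The $f_l$ are unitriangular combinations of the monomials, and the $\lambda_k$ are unitriangular combinations of the functionals $[z^i]$. Hence

$$Z_n(x)=\det\big(\lambda_k(f_l+\rho f_l)\big)_{0\le k,l\le n-1}.$$

Since $f_l(-1-z)=(-1)^lf_l(z)$, we have $\rho f_l=(-1)^l\sigma f_l$, where

$$\sigma f(z)=(1+z)^{-x-1}f\!\left(\frac{-z}{1+z}\right).$$

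Moreover $\lambda_k\sigma=(-1)^k\lambda_k$, because

$$\lambda_k(\sigma z^m)=(-1)^m\binom{\frac{k-x}2-1-m}{k-m}=(-1)^k\binom{\frac{k+x}2}{k-m}=(-1)^k\lambda_k(z^m).$$

The $(k,l)$ entry of the determinant is therefore $(1+(-1)^{k+l})\lambda_k(f_l)$, and the matrix splits into an even and an odd block. The even block has entries $2\binom{x/2+i+j}{2i-j}$, and the odd block has the entries that define $W$. $\square$

**Theorem 4.2.** *We have*

$$T_n(x)=2^{-n}\prod_{k=0}^{n-1}\Delta_{2k}(2x),\qquad W_n(x)=\prod_{k=1}^{n}\Delta_{2k-1}(x).$$

*Proof.* By Theorem 2.1 and Lemma 4.1,

$$\Delta_{2k}(x)=\frac{Z_{2k+1}(x)}{Z_{2k}(x)}=\frac{2\,T_{k+1}(x/2)}{T_k(x/2)},\qquad \Delta_{2k-1}(x)=\frac{Z_{2k}(x)}{Z_{2k-1}(x)}=\frac{W_k(x)}{W_{k-1}(x)}.$$

Multiply over $k$. $\square$

Let $CSTC(2n,2x)$ count the tilings of $H_{2n,2x}$ fixed by the rotation and by the reflection in $q=r$. These are the tilings fixed by all permutations of the coordinates.

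**Corollary 4.3.** $\displaystyle CSTC(2n,2x)=2^{-n}\prod_{k=0}^{n-1}\Delta_{2k}(2x)$.

*Proof.* A unit triangle bisected by a mirror must be paired with its bisected neighbor, since otherwise its tile would overlap its own image. So the lozenges along the mirrors are forced.

A fundamental domain is the sector $p\le r\le q$. The forced lozenges on its two sides are the steps

$$(2j+1,\,x+j)\to(2j,\,x+j)\quad\text{on } q=r,\qquad (i,\,2x+2i)\to(i,\,2x+2i+1)\quad\text{on } p=r,$$

with $0\le i,j<n$. Invariant tilings thus correspond to non-intersecting paths from the cells $(2j,x+j)$ to the cells $(i,2x+2i)$. Such paths automatically stay in the sector, and there are $\binom{x+i+j}{2j-i}$ of them between the two cells named. Hence $CSTC(2n,2x)=T_n(x)$. $\square$

## 5. Cyclically symmetric self-complementary and totally symmetric self-complementary plane partitions

Let $CSSC(2n)$ and $TSSC(2n)$ count the tilings of $H(2n,2n,2n)$ fixed by the rotation through $60^\circ$ and by all twelve symmetries, respectively. Set

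$$A_n=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}.$$

Both counts will be reduced to the same determinant. A direct connection between them was first found by Ciucu [6], and determinants equivalent to the one below occur in [3], [4] and [7].

Write $\langle f,g\rangle=\sum_k([z^k]f)([z^k]g)$. By the symmetry of the binomial coefficients,

$$\langle w^i,g\rangle=[z^{2i}]\,(1+z)^ig.\tag{5.1}$$

**Lemma 5.1.** *The determinant $G_n=\det\big(\langle w^i,(1+2z)w^j\rangle\big)_{0\le i,j\le n-1}$ equals $A_n^2$.*

*Proof.* The top row is $(1,0,\dots,0)$. By (5.1), deleting the first row and column leaves the matrix of $W_{n-1}(3)$. Now apply Theorem 4.2, together with $A_1=1$ and

$$\Delta_{2j-1}(3)=\frac{(2j+3)_{j-1}(2j+2)_j}{(j)_j\,(j+2)_{j-1}}=\left(\frac{j!\,(3j+1)!}{(2j)!\,(2j+1)!}\right)^2=\left(\frac{A_{j+1}}{A_j}\right)^2.\qquad\square$$

**Theorem 5.2** (Kuperberg [11]). $CSSC(2n)=A_n^2$.

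*Proof.* Use the coordinates of Section 3 with $x=0$. A fundamental domain is the triangle $q,r\ge0$. The rotation identifies the edge of the cell $(j,0)$ on $q=0$ with the short diagonal of the cell $(j,j)$, for $0\le j<2n$. A tile crosses that edge when a path starts at $(j,0)$. A tile crosses that diagonal when no path arrives at $(j,j)$.

Invariant tilings therefore correspond to non-intersecting paths from the cells $(j,0)$, $j\in S$, to the cells $(k,k)$, $k\notin S$, for some $n$-element set $S\subset\{0,\dots,2n-1\}$. Hence

$$CSSC(2n)=\sum_S\det\left(\binom jk\right)_{j\in S,\,k\notin S}.\tag{5.2}$$

For any matrix $C=(C_{jk})_{0\le j,k<2n}$ we have

$$\operatorname{Pf}(C-C^{\mathsf T})=\sum_{|S|=n}(-1)^{\Sigma S}\det(C_{jk})_{j\in S,\,k\notin S}.$$

Indeed, both sides are the coefficient of $e_0\wedge\dots\wedge e_{2n-1}$ in $\frac1{n!}\big(\sum_{j,k} C_{jk}\,e_j\wedge e_k\big)^n$.

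Take $C_{jk}=(-1)^j\binom jk=\langle\tau z^j,z^k\rangle$, where $\tau f(z)=f(-1-z)$. Then (5.2) is the Pfaffian, in the monomial basis, of the alternating form

$$\Omega(f,g)=\langle\tau f,g\rangle-\langle f,\tau g\rangle.$$

We may pass to the unitriangular basis $f_0,\dots,f_{2n-1}$ of Lemma 4.1. Since $\tau f_l=(-1)^lf_l$, the form vanishes on pairs of indices of equal parity, while

$$\Omega(f_{2i},f_{2j+1})=\langle w^i,(1+2z)w^j\rangle.$$

So the Pfaffian is $\pm G_n$. The sign is positive, because (5.2) is nonnegative and $G_n>0$. $\square$

**Theorem 5.3** (Andrews [3]). $TSSC(2n)=A_n$.

*Proof.* A fundamental domain is now the sector $0\le r\le q$. As in Corollary 4.3, the forced lozenges on $q=r$ start paths at the cells $(2j,j)$, $0\le j<n$. The mirror $r=0$ imposes no condition, so the paths end at arbitrary cells $(k,k)$. There are $\binom{j}{k-j}=[z^k]w^j$ paths from $(2j,j)$ to $(k,k)$. Thus, as in [17], $TSSC(2n)$ is the sum of the maximal minors of

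$$M=\big([z^k]w^j\big)_{0\le j<n,\;0\le k\le 2n-2}.$$

We use Okada's formula ([13]; see also [17, Theorem 3.1]). For a matrix $M$ with $n$ rows, let $v$ be the column of row sums and put $Q_{ij}=\sum_{k,l}\operatorname{sgn}(l-k)M_{ik}M_{jl}$. Then the sum of the maximal minors of $M$ is $\operatorname{Pf}Q$ if $n$ is even, and $\operatorname{Pf}\left(\begin{smallmatrix}Q&v\\-v^{\mathsf T}&0\end{smallmatrix}\right)$ if $n$ is odd.

In both cases the square of this sum is

$$\det Q+v^{\mathsf T}\operatorname{adj}(Q)\,v=\det(Q+vv^{\mathsf T})=\det(Q^{\mathsf T}+vv^{\mathsf T}),$$

since on the left the second summand vanishes for even $n$ and the first for odd $n$. As $\frac{1+z}{1-z}=1+2z+2z^2+\cdots$, we obtain

$$TSSC(2n)^2=\det\left(\Big\langle w^i,\frac{1+z}{1-z}\,w^j\Big\rangle\right)_{0\le i,j\le n-1}.$$

For $i=n-1,\dots,1$ in turn, subtract twice row $i-1$ from row $i$. By (5.1) and the identity $1+z-2z^2=(1-z)(1+2z)$, the entries of row $i$ become $\langle w^i,(1+2z)w^j\rangle$. The top row is $(1,0,\dots,0)$. The determinant is therefore $G_n=A_n^2$. $\square$

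## 6. Transposed-complementary plane partitions

Let $TC(a,a,2b)$ count the tilings of $H(a,a,2b)$ fixed by the reflection in the line through the midpoints of the sides of length $2b$.

**Theorem 6.1** (Proctor [14]).

$$TC(a,a,2b)=\prod_{1\le i\le j\le a-1}\frac{2b+i+j}{i+j}.$$

*Proof.* Place the hexagon as $-2a\le p\le0$, $-b\le q,r\le a+b$, with $p+q+r=0$. The mirror is $q=r$. In the half $q\ge r$, the forced lozenges start paths at the cells $(2j,j)$, and these end on the side $r=-b$, at the cells $(i,b+i)$. Here $0\le i,j<a$. So $TC(a,a,2b)$ is the determinant with entries

$$\binom{b+j}{2j-i}=\frac{(b+j)!}{(2j)!\,(b+a-1-j)!}\,g_i(j),\qquad g_i(X)=\prod_{0\le l<i}(2X-l)\prod_{i<m<a}(b+m-X).$$

We evaluate it by a standard argument (compare [10, Lemma 3]). The $g_i$ have degree less than $a$, so $\det(g_i(X_j))$ is a constant multiple of $\prod_{i<j}(X_j-X_i)$. At $X_j=j/2$ the matrix is triangular. Hence

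$$\det(g_i(j))=2^{\binom a2}\prod_{i<a} g_i(i/2)=\prod_{i<a}i!\prod_{0\le i<m<a}(2b+2m-i).$$

The factors $(b+j)!/(b+a-1-j)!$ multiply to $1$, and $(2m)!/m!=\prod_{0\le i<m}(2m-i)$. We are left with

$$\prod_{0\le i<m<a}\frac{2b+2m-i}{2m-i},$$

which is the stated product after the substitution $(i,m)\mapsto(m-i,m)$. $\square$

## 7. Self-complementary plane partitions

Let $SC(a,a,b)$ count the self-complementary tilings of $H(a,a,b)$. There are none if $a$ and $b$ are both odd, since the box then has odd volume. Write

$$PP(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}$$

for MacMahon's product.

**Theorem 7.1** (Stanley [16]).

$$\begin{aligned}
SC(2m,2m,2y)&=PP(m,m,y)^2,\\
SC(2m,2m,2y+1)&=PP(m,m,y)\,PP(m,m,y+1),\\
SC(2m+1,2m+1,2y)&=PP(m,m+1,y)^2.
\end{aligned}$$

*Proof.* The long diagonal parallel to the sides of length $b$ cuts the hexagon into two trapezoids. Label its unit segments $-L,-L+1,\dots,L$, where $L=(a+b-1)/2$. In any tiling exactly $a$ of them are crossed by tiles. If their labels are $u_1<\dots<u_a$, the rest of either trapezoid has

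$$\prod_{i<j}\frac{u_j-u_i}{j-i}$$

tilings [8, Proposition 2.1]. So $SC(a,a,b)$ is the sum of this product over the sets of labels that are symmetric about $0$.

Write $a=2m+e$ with $e\in\{0,1\}$, and let $\theta=\frac12,\,1,\,0$ in the three cases of the theorem, respectively. In terms of the positive labels $v_1<\dots<v_m$, the summand is proportional to

$$\prod_i 2v_i^{1+2e}\prod_{i<j}(v_j^2-v_i^2)^2.$$

Here and below, constants of proportionality depend only on $a$. By the Cauchy–Binet formula, $SC(a,a,b)$ is proportional to

$$\det\left(\sum_{v=\theta}^{L}2v\prod_{l=-j}^{i+e-1}\big(v^2-(\theta+l)^2\big)\right)_{0\le i,j\le m-1}.\tag{7.1}$$

Indeed, the factors with $l\ge0$ give $v^{2e}$ times a monic polynomial of degree $i$ in $v^2$, and those with $l<0$ give a monic polynomial of degree $j$ in $v^2$.

The sums in (7.1) telescope. Put $\phi_v(l)=(v+1-\theta-l)(v+\theta+l)$. For $h,j\ge0$, extracting the common factors gives

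$$\prod_{l=-j}^{h}\phi_v(l)-\prod_{l=-j}^{h}\phi_{v-1}(l)=(h+j+1)\,2v\prod_{l=-j}^{h-1}\big(v^2-(\theta+l)^2\big).$$

Since $\phi_{\theta-1}(0)=0$, the $(i,j)$ entry of (7.1) is

$$\frac1{i+j+e+1}\prod_{l=-j}^{i+e}\phi_L(l).$$

Take the factors with $l\ge0$ out of the rows and those with $l<0$ out of the columns. What remains is independent of $b$, so $SC(a,a,b)$ is proportional to $\prod_{j<m}\prod_{l=-j}^{j+e}\phi_L(l)$.

Set

$$\Pi(y)=\prod_{j=0}^{m-1}\prod_{l=-j}^{j+e}(m+y+l).$$

Replacing $l$ by $e-l$ in the first factor of $\phi_L(l)$, we see that our product is $\Pi(y)^2$ for $b=2y$, and $\Pi(y)\Pi(y+1)$ for $b=2y+1$. The constant is $\Pi(0)^{-2}$, because $SC(a,a,0)=1$. Finally, dividing the $m\times(m+e)$ rectangle into hooks shows that $\Pi(y)/\Pi(0)=PP(m,m+e,y)$. $\square$
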